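# A uniformly convex Banach space hereditarily universal for finite dimensional lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1<p<q<\infty$ we construct a $p$-convex, $q$-concave space $X$ with a subsymmetric basis such that every infinite dimensional quotient of a subspace of $X$ contains almost isometric, almost contractively complemented copies of all finite dimensional $p$-convex, $q$-concave lattices. In particular, none of these spaces has the uniform approximation property.

## §1. Introduction

In 1975 A. Pełczyński and H. Rosenthal [PR] introduced the uniform approximation property and established it for the $L_p$ spaces. A Banach space $W$ has this property (UAP) if there are $\lambda<\infty$ and $N:\mathbb N\to\mathbb N$ such that every $n$-dimensional subspace of $W$ is fixed pointwise by an operator on $W$ of norm at most $\lambda$ and rank at most $N(n)$. Reflexive Orlicz spaces [LT1] and weak Hilbert spaces [JP] have the UAP. A. Szankowski [Sz] showed that a uniformly convex lattice may fail it.

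Every infinite dimensional Banach space contains a basic sequence, and hence an infinite dimensional subspace with the bounded approximation property. Must it contain an infinite dimensional subspace with the UAP? Any space containing $c_0$, some $\ell_r$ or a weak Hilbert space does, but we know of no answer to the general question in the literature.

We show that the answer is negative. It remains negative for uniformly convex spaces with an unconditional basis, even if one may pass to quotients of subspaces (Corollary 3.5). For subspaces it is negative even when the basis is symmetric (Corollary 3.6). Given $q>2$, the examples can be taken of type $2$ and cotype $q$. They also have no infinite dimensional UMD subspace. We do not know whether there is an example of type $2$ which has cotype $q$ for all $q>2$ at once.

These facts follow from the universality property in the abstract, which is Theorem 3.2. Two earlier constructions are close to it.

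- E. Odell and Th. Schlumprecht [OS] built an unconditional basis all of whose block bases contain almost isometric block copies of every finite $1$-unconditional basis. No infinite dimensional subspace of that space has finite cotype.
- P. Habala [H] built a space all of whose infinite dimensional subspaces fail the Gordon–Lewis property, and V. Ferenczi and Habala [FH] gave a uniformly convex one. Such spaces contain no unconditional basic sequence.

Our space is a Calderón product of some $\ell_s$ with a space $Y$ whose norm is implicitly defined, as in [FJ]. Interpolation was used to produce uniformly convex spaces of this kind in [CKKM] and [F]. The even levels of the norm of $Y$ are of the mixed Tsirelson type of [S] and [AD], and we use the rapidly increasing sequences of [S] and [GM]. An odd level evaluates a long string of different even levels and sends the results cyclically to the coordinates of a finite dimensional lattice. Our copies of a lattice are therefore spanned by interlaced vectors, like the copies of $\ell_\infty^n$ in [KL].

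## §2. Notation and preliminary facts

Scalars are real, and $(e_i)$ is the unit vector basis of $c_{00}$ or $\mathbb R^d$. Products, powers and inequalities of vectors are taken coordinatewise. For $I\subseteq\mathbb N$, $Ix$ is the restriction of $x$ to $I$. Sets $I_1,\dots,I_n$ are *successive*, written $I_1<\dots<I_n$, if all elements of $I_r$ precede all elements of $I_{r'}$ whenever $r<r'$. Empty sets are allowed. Vectors are successive if their supports are.

A *lattice norm* on $c_{00}$ or $\mathbb R^d$ is a norm for which $(e_i)$ is normalized and $1$-unconditional. It lies between $\|\cdot\|_{\ell_\infty}$ and $\|\cdot\|_{\ell_1}$. Convexity and concavity constants are always $1$. Thus a lattice norm is *$p$-convex* and *$q$-concave* if
$$\|(|x|^p+|y|^p)^{1/p}\|^p\le\|x\|^p+\|y\|^p,\qquad \|(|x|^q+|y|^q)^{1/q}\|^q\ge\|x\|^q+\|y\|^q .$$

We fix $1<p<q<\infty$. A $p$-convex, $q$-concave lattice is uniformly convex, of type $\min(p,2)$ and of cotype $\max(q,2)$ [LT2, Section 1.f]. Let $\mathcal L(p,q)$ be the class of finite dimensional $p$-convex, $q$-concave lattices.

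Put $\theta=1/p-1/q$, and let primes denote conjugate exponents. For a lattice norm $\|\cdot\|_E$ define
$$\|x\|_{E_\theta}=\inf\{\|u\|_E^\theta\,\|v\|_{\ell_q}:\ u,v\ge0,\ |x|\le u^\theta v\}.\tag{2.1}$$
This is the Calderón product $E^\theta\ell_s^{1-\theta}$ with $s=q(1-\theta)>1$, and it is a lattice norm [C]. By Lozanovskii's duality theorem [Lo], for finitely supported $x^*$ we have
$$\|x^*\|_{(E_\theta)^*}=\inf\{\|u^*\|_{E^*}^\theta\,\|v^*\|_{\ell_{p'}}:\ u^*,v^*\ge0,\ |x^*|\le (u^*)^\theta v^*\}.\tag{2.2}$$
By compactness, a finitely supported vector of norm at most $1$ has a factorization as in (2.1) or (2.2) whose two factors have norm at most $1$ and vanish off its support.

The next proposition is due to G. Pisier [P]. We include the short proof.

**Proposition 2.1.**

a) *$E_\theta$ is $p$-convex and $q$-concave.*

b) *Every $F\in\mathcal L(p,q)$ equals $E_\theta$ for some lattice $E$.*

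*Proof.* a) For $i=1,2$ write $|x_i|\le u_i^\theta v_i$ with $\|u_i\|_E=\|v_i\|_{\ell_q}^q=\|x_i\|^p$. Since $\theta p+p/q=1$, Hölder's inequality gives
$$(|x_1|^p+|x_2|^p)^{1/p}\le(u_1+u_2)^\theta(v_1^q+v_2^q)^{1/q}.$$
So $E_\theta$ is $p$-convex. Since $\theta+1/p'=1/q'$, the same argument and (2.2) show that the dual is $q'$-convex. Hence $E_\theta$ is $q$-concave.

b) Set
$$\|u\|_E=\sup\{\|\,|u|^\theta v\|_F^{1/\theta}:\|v\|_{\ell_q}\le1\}.$$
To check the triangle inequality let $u=u_1+u_2$ with $u_i\ge0$, let $v\ge0$, and put $v_i=v(u_i/u)^{1/q}$, where $0/0=0$. Then $(u^\theta v)^p=\sum_i(u_i^\theta v_i)^p$, so
$$\|u^\theta v\|_F^p\le\sum_i\|u_i\|_E^{\theta p}\|v_i\|_{\ell_q}^p\le(\|u_1\|_E+\|u_2\|_E)^{\theta p}\|v\|_{\ell_q}^p .$$
Thus $\|\cdot\|_E$ is a lattice norm, and $\|\cdot\|_F\le\|\cdot\|_{E_\theta}$.

For the reverse inequality we may assume that all coordinates of $x$ are positive. The function $G(y)=\|y^{1/q}\|_F^q$ is concave and positively homogeneous on the positive cone. So there is $h$ with $G(y)\le\langle h,y\rangle$ for all $y\ge0$, with equality at $y=x^q$. Note that $h_i\ge G(e_i)=1$. Put $u=h^{-1/(q\theta)}$ and $v=h^{1/q}x$. Then $x=u^\theta v$, $\|u\|_E\le1$ and $\|v\|_{\ell_q}=\|x\|_F$. ∎

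We shall handle quotients of subspaces by the following gliding hump argument.

**Lemma 2.2.** *Let $X$ be a reflexive space with a $1$-unconditional basis. Let $X_0\subseteq X_1$ be closed subspaces and let $Q:X_1\to X_1/X_0$ be the quotient map. Suppose $(\xi_i)$ is weakly null in $X_1/X_0$ and $\|\xi_i\|\to\lambda>0$. After passing to a subsequence, there are $y_i\in X_1$ with $Qy_i=\xi_i$, finite intervals $J_1<J_2<\cdots$, and $x_i\in X$, $x_i^*\in X^*$ supported in $J_i$, such that*
$$\|x_i\|\le\lambda,\quad\|x_i^*\|\le1,\quad\|x_i-y_i\|\to0,\quad\operatorname{dist}(x_i^*,X_0^\perp)\to0,\quad x_i^*(x_i)\to\lambda .$$

*Proof.* Choose $z_i\in X_1$ and norm one $g_i\in X_0^\perp$ with $Qz_i=\xi_i$ and $g_i(z_i)=\|z_i\|=\|\xi_i\|$. We may assume that $z_i\to z$ and $g_i\to g$ weakly. Then $z\in X_0$ and $g\in X_0^\perp$.

The sequences $y_i=z_i-z$ and $y_i^*=g_i-g$ are weakly null, and $y_i^*(y_i)=\|\xi_i\|-g(z_i)\to\lambda$. Along a subsequence there are successive finite intervals with $\|y_i-J_iy_i\|\to0$ and $\|y_i^*-J_iy_i^*\|\to0$. Since $J_iz\to0$ and $J_ig\to0$, we can take $x_i=\lambda\|\xi_i\|^{-1}J_iz_i$ and $x_i^*=J_ig_i$. ∎

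## §3. The construction of $X$

For odd $j$ choose lattices $E_j=(\mathbb R^{d_j},\|\cdot\|_{E_j})$ so that, for each $\varepsilon>0$, every finite dimensional lattice norm is $(1+\varepsilon)$-equivalent to $\|\cdot\|_{E_j}$ for infinitely many $j$. For even $j$ put $d_j=1$.

Let $m_1=4$ and $n_1=4d_1$. For $j\ge2$ define $m_j$ and $\alpha_j\in(0,1)$ by
$$m_j=n_{j-1}^2,\qquad n_{j-1}^{1-\alpha_j}=2,\tag{3.1}$$
and then choose a multiple $n_j$ of $d_j$ so large that
$$n_j\ge j^{m_j},\qquad 12\,m_j^2\,d_j\,n_j^{\alpha_j}\le n_j .\tag{3.2}$$
When an odd $j$ is understood we write, for $1\le i\le n_j$,
$$k_i=2(j+i),\qquad t(i)=\text{the element of }\{1,\dots,d_j\}\text{ congruent to }i\text{ mod }d_j .$$

To a lattice norm $\|\cdot\|$ on $c_{00}$ we associate the seminorms
$$\|u\|_j=\frac1{m_j}\sup\sum_{i=1}^{n_j}\|I_iu\|\quad(j\text{ even}),$$
$$\|u\|_j=\frac1{m_j}\sup\Big\|\sum_{i=1}^{n_j}\|I_iu\|_{k_i}\,e_{t(i)}\Big\|_{E_j}\quad(j\text{ odd}).$$
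Both suprema are over intervals $I_1<\dots<I_{n_j}$.

**Proposition 3.1.** *There is a lattice norm on $c_{00}$, invariant under spreading, which satisfies*
$$\|u\|=\max\Big(\|u\|_{\ell_\infty},\ \sup_j\|u\|_j\Big).\tag{3.3}$$

*Proof.* We always have $\|u\|_j\le\|u\|_{\ell_1}/m_j$. So the right side of (3.3) defines an order preserving map of the set of lattice norms into itself, and this map preserves spreading invariance. Its iterates at $\|\cdot\|_{\ell_\infty}$ increase. Their limit is a fixed point, because suprema and continuous nondecreasing functions commute with increasing limits. ∎

Let $Y$ be $c_{00}$ with this norm. Since $\|\cdot\|_{k_i}\le\|\cdot\|_Y$ and $\|\cdot\|_{E_j}\le\|\cdot\|_{\ell_1}$, for every $j$ we have
$$\|u\|_j\le\frac1{m_j}\sup\Big\{\sum_{i=1}^{n_j}\|I_iu\|_Y:\ I_1<\dots<I_{n_j}\text{ intervals}\Big\}.\tag{3.4}$$

We define $X$ to be the completion of $Y_\theta$. Its basis $(e_i)$ is $1$-subsymmetric. By Proposition 2.1, $X$ is $p$-convex and $q$-concave, hence uniformly convex. Here is our main result.

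**Theorem 3.2.** *Let $X_0\subseteq X_1$ be closed subspaces of $X$ with $\dim X_1/X_0=\infty$. For every $F\in\mathcal L(p,q)$ and $\varepsilon>0$ there are operators $A:F\to X_1/X_0$ and $B:X/X_0\to F$ with*
$$BA=\mathrm{Id}_F\quad\text{and}\quad\|A\|\,\|B\|<1+\varepsilon .$$

The proof rests on an upper estimate in $Y$. Call $w\in Y$ an *average of size $N$* if $Nw$ is a sum of $N$ successive vectors from the unit ball of $Y$. Let $k$ be even. Averages $w_1<\dots<w_{n_k}$ of sizes $N_1,\dots,N_{n_k}$ form a *$k$-rapid sequence* if
$$N_r\ge m_kn_l\quad\text{whenever}\quad m_l<\|w_1+\dots+w_{r-1}\|_{\ell_1}.\tag{3.5}$$
Once $w_1,\dots,w_{r-1}$ are known, this only asks that $N_r$ be large enough.

**Main Lemma 3.3.** *Let $j\ge3$ be odd and put $L=n_j/d_j$. Let $w_{ir}$, for $i\le n_j$ and $r\le n_{k_i}$, be successive in the lexicographic order, and suppose $(w_{ir})_r$ is $k_i$-rapid for each $i$. Then for all $c\in\mathbb R^{d_j}$,*
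$$\Big\|\sum_{i,r}\frac{m_jm_{k_i}}{L\,n_{k_i}}\,c_{t(i)}\,w_{ir}\Big\|_Y\le\Big(1+\frac2{m_j}\Big)\|c\|_{E_j}.$$

We postpone the proof to §4. The averages will be supplied by the next lemma, which uses the blocking argument of R. C. James [J].

**Lemma 3.4.** *Let $X_0,X_1$ be as in Theorem 3.2, let $M,N\in\mathbb N$ and let $\varepsilon,\eta\in(0,1)$. There are finitely supported $x\in X$ and $x^*\in X^*$, with supports beyond $M$, such that*

a) *$N^{1/p}x$ is a sum of $N$ successive vectors from the unit ball of $X$,*

b) *$\|x^*\|\le1$ and $x^*(x)>1-\varepsilon$,*

c) *$\operatorname{dist}(x,X_1)<\eta$ and $\operatorname{dist}(x^*,X_0^\perp)<\eta$.*

*Proof.* Let $j$ be even, $n\le n_j$, and let $x_1^*<\dots<x_n^*$ be finitely supported elements of the unit ball of $X^*$. Factor $|x_i^*|\le(u_i^*)^\theta v_i^*$ as in (2.2). The definition of $\|\cdot\|_j$ gives $\|\sum u_i^*\|_{Y^*}\le m_j$. Hence
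$$\Big\|\sum_{i=1}^nx_i^*\Big\|\le m_j^\theta\,n^{1/p'}.\tag{3.6}$$

Take a normalized weakly null sequence $(\xi_i)$ in $X_1/X_0$. By Ramsey's theorem we may assume that for every $n$ the limit
$$\varphi(n)=\lim\|\xi_{i_1}+\dots+\xi_{i_n}\|\qquad(i_1<\dots<i_n,\ i_1\to\infty)$$
exists. Apply Lemma 2.2 and test these sums against the corresponding sums of the $x_i^*$. By (3.6) we get
$$\varphi(n)\ge n^{1/p}/m_j\qquad(j\text{ even},\ n\le n_j).$$

Put $\psi(h)=N^{-h/p}\varphi(N^h)$, so that $\psi(0)=1$ and $\psi(h)>0$. If $j\ge N$ is even then $N^{m_j}\le n_j$ by (3.2), and so $\psi(m_j)\ge1/m_j$. Thus $\psi$ does not decay geometrically, and for some $h$ we have
$$\lambda:=\psi(h+1)/\psi(h)>1-\varepsilon .$$

Let $\xi_i'$ be the sum of the $i$-th group of $N^h$ consecutive terms of $(\xi_i)$, divided by $\varphi(N^h)$. Then $(\xi_i')$ is weakly null and $\|\xi_i'\|\to1$. By Lemma 2.2 we may assume that there are successive vectors $x_i'$ in the unit ball of $X$, with $x_i'$ within $o(1)$ of a lifting of $\xi_i'$. Put
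$$\xi_i''=N^{-1/p}\sum_{iN<r\le(i+1)N}\xi_r',\qquad x_i''=N^{-1/p}\sum_{iN<r\le(i+1)N}x_r'.$$
Then $(\xi_i'')$ is weakly null, $\|\xi_i''\|\to\lambda$, and $x_i''$ is within $o(1)$ of a lifting of $\xi_i''$.

Let $x_i^*$ be the functionals which Lemma 2.2 provides for $(\xi_i'')$. They are within $o(1)$ of $X_0^\perp$, so their values on any two bounded sequences of liftings of $(\xi_i'')$ differ by $o(1)$. Therefore $x_i^*(x_i'')\to\lambda$, and the pair $(x_i'',x_i^*)$ works for large $i$. ∎

*Proof of Theorem 3.2.* Let $0<\varepsilon<1/4$. It suffices to obtain a bound for $\|A\|\|B\|$ which tends to $1$ as $\varepsilon\to0$. By Proposition 2.1 b) and the choice of the $E_j$, we may assume that $F=(E_j)_\theta$, where $j\ge3$ is odd and $2/m_j<\varepsilon$. Put $d=d_j$ and $L=n_j/d$. Let $\eta>0$ be small, depending only on $j$ and $\varepsilon$.

We run through the pairs $(i,r)$, with $i\le n_j$ and $r\le n_{k_i}$, in lexicographic order. At each step we choose $N_{ir}$ and apply Lemma 3.4 with $N=N_{ir}$. This gives $x_{ir}$ and $x_{ir}^*$, supported in a finite interval $J_{ir}$ which lies beyond all the earlier intervals.

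Factor each of the $N$ pieces of $x_{ir}$ as in (2.1). Since $N^{-1/p}=N^{-\theta}N^{-1/q}$, we obtain
$$|x_{ir}|\le w_{ir}^\theta v_{ir},\qquad w_{ir}\text{ an average of size }N_{ir},\qquad\|v_{ir}\|_{\ell_q}\le1 .$$
Similarly (2.2) gives
$$|x_{ir}^*|\le(w_{ir}^*)^\theta v_{ir}^*,\qquad\|w_{ir}^*\|_{Y^*}\le1,\qquad\|v_{ir}^*\|_{\ell_{p'}}\le1 .$$
All four factors are supported in $J_{ir}$. We take each $N_{ir}$ so large that the sequences $(w_{ir})_r$ are $k_i$-rapid.

For $t\le d$ let $\sum^{(t)}$ denote summation over the pairs $(i,r)$ with $t(i)=t$. Put $\mu_i=m_jm_{k_i}$ and $\pi_i=1/(Ln_{k_i})$. Exactly $L$ indices $i$ have $t(i)=t$, so
$$\textstyle\sum^{(t)}\pi_i=1.\tag{3.7}$$
Define
$$\textstyle y_t=\sum^{(t)}\mu_i^\theta\,\pi_i^{1/p}\,x_{ir},\qquad y_t^*=\sum^{(t)}\mu_i^{-\theta}\,\pi_i^{1/p'}\,x_{ir}^* .$$
Then $y_t^*(y_{t'})=0$ for $t\ne t'$. By $p$-convexity $\|x_{ir}\|\le1$, so (3.7) gives
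$$1-\varepsilon\le y_t^*(y_t)\le1.\tag{3.8}$$

We first estimate the vectors. We have $|y_t|\le U_t^\theta V_t$, where
$$\textstyle U_t=\sum^{(t)}\mu_i\pi_i\,w_{ir},\qquad V_t=\sum^{(t)}\pi_i^{1/q}v_{ir}.$$
The $V_t$ are disjointly supported, and $\|V_t\|_{\ell_q}\le1$ by (3.7). If $a\in\mathbb R^d$ and $|a|\le c^\theta b$ with $b,c\ge0$, then
$$\Big|\sum_ta_ty_t\Big|\le\Big(\sum_tc_tU_t\Big)^\theta\Big(\sum_tb_tV_t\Big).$$
The Main Lemma gives $\|\sum c_tU_t\|_Y\le(1+\varepsilon)\|c\|_{E_j}$. Taking the infimum over $b$ and $c$, we get
$$\Big\|\sum_ta_ty_t\Big\|_X\le(1+\varepsilon)\|a\|_F.\tag{3.9}$$

For the functionals we have $|y_t^*|\le(U_t^*)^\theta V_t^*$, where
$$\textstyle U_t^*=\sum^{(t)}\mu_i^{-1}w_{ir}^*,\qquad V_t^*=\sum^{(t)}\pi_i^{1/p'}v_{ir}^*.$$
Again $\|V_t^*\|_{\ell_{p'}}\le1$. Let $I_i$ be the smallest interval containing all the $J_{ir}$, $r\le n_{k_i}$. For $u\in Y$,
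$$\Big|\sum_rw_{ir}^*(u)\Big|\le\sum_r\|J_{ir}u\|_Y\le m_{k_i}\|I_iu\|_{k_i}.$$
Hence for $c\in\mathbb R^d$,
$$\Big|\sum_tc_tU_t^*(u)\Big|\le\frac1{m_j}\sum_i|c_{t(i)}|\,\|I_iu\|_{k_i}\le\|c\|_{E_j^*}\|u\|_j\le\|c\|_{E_j^*}\|u\|_Y .$$
Using (2.2) for both $F$ and $X$, we conclude as before that
$$\Big\|\sum_ta_ty_t^*\Big\|_{X^*}\le\|a\|_{F^*}.\tag{3.10}$$

Define $A_0:F\to X$ by $A_0a=\sum a_ty_t$, and $B_0:X\to F$ by $B_0x=(y_t^*(x))_{t\le d}$. By (3.8)–(3.10),
$$\|A_0\|\le1+\varepsilon,\qquad\|B_0\|\le1,\qquad\|B_0A_0-\mathrm{Id}_F\|\le\varepsilon .$$

Finally, move each $x_{ir}$ into $X_1$ and each $x_{ir}^*$ into $X_0^\perp$ by less than $\eta$. The number of pairs $(i,r)$ and all the coefficients depend only on $j$. So for small $\eta$ the perturbed maps induce $A:F\to X_1/X_0$ and $B_1:X/X_0\to F$ with
$$\|A\|\le1+2\varepsilon,\qquad\|B_1\|\le1+\varepsilon,\qquad\|B_1A-\mathrm{Id}_F\|\le2\varepsilon .$$
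Take $B=(B_1A)^{-1}B_1$. ∎

**Corollary 3.5.** *No infinite dimensional quotient of a subspace of $X$ has the UAP, and none is a UMD space.*

*Proof.* Let $W$ be such a space, and suppose it has the UAP with constant $\lambda$ and function $N$. Let $F\in\mathcal L(p,q)$ and let $H$ be a subspace of $F$. Take $A,B$ from Theorem 3.2 with $\varepsilon=1$, and let $T$ be the operator which the UAP provides for $A(H)$. Then $BTA$ is an operator on $F$ which fixes $H$ and has norm at most $2\lambda$ and rank at most $N(\dim H)$.

By Szankowski's theorem ([Sz]; see [LT2, Theorem 1.g.2]), $\ell_q(L_p)$ has a closed sublattice $S$ without the approximation property. Since $S$ is separable and order continuous, it has an increasing sequence of finite dimensional sublattices $F_n$ with dense union. They all belong to $\mathcal L(p,q)$.

Fix $k$. For $n\ge k$ there is an operator $T_n$ on $F_n$ which fixes $F_k$ and has norm at most $2\lambda$ and rank at most $N(\dim F_k)$. Since $S$ is reflexive, we may take the pointwise weak limit of $(T_n)$ on $\bigcup F_n$ along a free ultrafilter. It extends to an operator on $S$ with the same three properties. (The rank bound passes to the limit because it is expressed by the vanishing of determinants.) As $k$ is arbitrary, $S$ has the bounded approximation property, a contradiction.

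For the second assertion put $G_0=\mathbb R$ and $G_{n+1}=\ell_p^2(\ell_q^2(G_n))$. These lattices belong to $\mathcal L(p,q)$, so they embed almost isometrically in $W$. Their UMD constants tend to infinity by a theorem of Y. Qiu [Q]. (The first superreflexive lattice without UMD is due to J. Bourgain [B].) ∎

To obtain a symmetric basis we use the symmetrization method of [FJ] and [D].

**Corollary 3.6.** *There is a $p$-convex, $q$-concave space $Z$ with a $1$-symmetric basis and the following property. For every infinite dimensional closed subspace $Z_1$, every $F\in\mathcal L(p,q)$ and every $\varepsilon>0$, there are $A:F\to Z_1$ and $B:Z\to F$ with $BA=\mathrm{Id}_F$ and $\|A\|\|B\|<1+\varepsilon$. In particular $Z_1$ fails the UAP and is not UMD.*

*Proof.* Let $\rho_k(u)$ be the sum of the $4^k$ largest coordinates of $|u|$, and let $\nu_k$ be $2^{-k\theta}$ times the norm $(\rho_k)_\theta$. Each $\nu_k$ is symmetric, $p$-convex and $q$-concave. Since $\rho_k\le\min(\|\cdot\|_{\ell_1},4^k\|\cdot\|_{\ell_\infty})$, we have
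$$\nu_k(x)\le2^{-k\theta}\|x\|_{\ell_p},\qquad\nu_k(x)\le2^{k\theta}\|x\|_{\ell_q}.\tag{3.11}$$
If $\rho_k(u)\le1$ then $|u|\le4^{-k}$ outside a set of $4^k$ coordinates. Hence
$$\|x\|_{\ell_q}\le4^{k/q}\|x\|_{\ell_\infty}+2^{-k\theta}\nu_k(x).\tag{3.12}$$

Put $R(x)=\sum_k\nu_k(x)e_k\in X$, and let $Z$ be the completion of $c_{00}$ under $\|x\|_Z=\|R(x)\|_X$. It is $p$-convex and $q$-concave, and its basis is $1$-symmetric. Let $\mathcal X$ be the $X$-sum of the spaces $(\ell_q,\nu_k)$. The diagonal map $D:Z\to\mathcal X$ is an isometry.

The space $Z_1$ is reflexive and so does not embed in $c_0$. It therefore contains unit vectors $z_n$ with $\|z_n\|_{\ell_\infty}\to0$. By (3.12), $\|z_n\|_{\ell_q}\to0$. By (3.11), $R(z_n)\to0$ coordinatewise. Passing to a subsequence, we find successive intervals $K_n$ such that the blocks $x_n=K_nR(z_n)$ satisfy $\sum_n\|R(z_n)-x_n\|<\delta$, where $\delta<1/2$ is as small as we please.

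Define a contraction $U:X\to\mathcal X$ as follows. If $k\in K_n$, then $Ue_k$ is the vector $z_n/\nu_k(z_n)$ in the $k$-th summand. Otherwise $Ue_k=0$. Applying norming functionals in each summand gives a contraction $V:\mathcal X\to X$ with $VUx_n=x_n$ for all $n$.

Now $\|Dz_n-Ux_n\|=\|R(z_n)-x_n\|$. So $Tx_n=z_n$ defines an operator $T:[x_n]\to Z_1$ with $\|DT-U|_{[x_n]}\|\le2\delta$. Let $A_0:F\to[x_n]$ and $B_0:X\to F$ be given by Theorem 3.2 with $\delta$ in place of $\varepsilon$. Put $A=TA_0$ and $B_1=B_0VD$. Then
$$\|A\|\|B_1\|\le(1+2\delta)(1+\delta),\qquad\|B_1A-\mathrm{Id}_F\|\le2\delta(1+\delta),$$
and we take $B=(B_1A)^{-1}B_1$. The last assertion follows as in Corollary 3.5. ∎

## §4. Proof of the Main Lemma

In this section $\|\cdot\|$ is the norm of $Y$. The argument has three steps.

*Step 1.* On a sum of $n_j$ successive vectors, the levels below $j$ can only produce an error of order $n_j^{\alpha_j}$. It is therefore enough to estimate the levels $l\ge j$ (Lemma 4.1).

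*Step 2.* The suitably scaled sum of a $k$-rapid sequence has norm at most $1+2/m_k$, and every level other than $k$ is small on it (Lemma 4.2).

*Step 3.* On a sequence of such sums, of orders $k_1,\dots,k_{n_j}$, level $j$ sees only the norm of $E_j$, and the higher levels stay bounded. A second application of Step 1 finishes the proof.

**Lemma 4.1.** *Let $j\ge2$, $\alpha=\alpha_j$ and $\beta\ge0$. Let $z_1,\dots,z_{n_j}$ have norm at most $1$ and be supported in nonempty intervals $J_1<\dots<J_{n_j}$. For an interval $P\subseteq\{1,\dots,n_j\}$ put $z_P=\sum_{i\in P}z_i$, and suppose that*
$$\|z_P\|_l\le\beta|P|+4\quad\text{for all such }P\text{ and all }l\ge j.\tag{4.1}$$
*Then*

a) *$\|z_P\|\le\beta|P|+4|P|^\alpha$ for all such $P$;*

b) *if $z=\sum_iz_i$, $n\le n_{j-1}$ and $I_1<\dots<I_n$ are intervals, then $\sum_r\|I_rz\|\le\beta n_j+12n_j^\alpha$.*

*Proof.* Suppose $|P|\ge n_{j-1}\ge n$ and let $I_1<\dots<I_n$ be intervals. The sets $P_r=\{i\in P:J_i\subseteq I_r\}$ are disjoint intervals. Each $I_r$ meets at most two of the $J_i$ without containing them, so
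$$\sum_r\|I_rz_P\|\le\sum_r\|z_{P_r}\|+2n .$$
By (3.1) and Hölder's inequality,
$$\sum_r|P_r|^\alpha\le n^{1-\alpha}|P|^\alpha\le2|P|^\alpha,\qquad n\le n_{j-1}=2n_{j-1}^\alpha\le2|P|^\alpha .$$
Hence, if the inequality in a) holds for each $P_r$, then
$$\sum_r\|I_rz_P\|\le\beta|P|+12|P|^\alpha.\tag{4.2}$$
In particular a) implies b).

We prove a) by induction on $|P|$. If $|P|\le n_{j-1}$ then $\|z_P\|\le|P|\le2|P|^\alpha$.

Let $|P|>n_{j-1}$, let $l<j$, and consider intervals $I_1<\dots<I_{n_l}$. If some $P_r$ equals $P$, then $\sum_r\|I_rz_P\|=\|z_P\|$. Otherwise (4.2) holds by the induction hypothesis. Since $m_l\ge4$, (3.4) gives
$$\|z_P\|_l\le\max\big(\tfrac14\|z_P\|,\ \beta|P|+3|P|^\alpha\big).$$
Together with (4.1), the bound $\|z_P\|_{\ell_\infty}\le1$ and (3.3), this proves a). ∎

**Lemma 4.2.** *Let $k$ be even, let $(w_r)_{r\le n_k}$ be $k$-rapid, and put $u=\frac{m_k}{n_k}\sum_rw_r$. Then*
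$$\|u\|\le1+\frac2{m_k}\qquad\text{and}\qquad\|u\|_l\le\frac2{m_{\min(k,l)}}\quad\text{for }l\ne k .$$

*Proof.* Given $n$ successive intervals and $N$ successive vectors, there are fewer than $n+N$ pairs consisting of an interval and a vector whose support it meets. So by (3.4) an average $w$ of size $N$ satisfies
$$\|w\|_l\le\frac1{m_l}\Big(1+\frac{n_l}N\Big).\tag{4.3}$$

Fix $l$. Let $r_0$ be the first $r$ with $\|w_1+\dots+w_r\|_{\ell_1}>m_l$, or $r_0=n_k+1$ if there is none. The terms with $r<r_0$ together contribute at most $1$ to $\|w_P\|_l$, because $\|\cdot\|_l\le\|\cdot\|_{\ell_1}/m_l$. The term with $r=r_0$ contributes at most $1$. For $r>r_0$ we have $N_r\ge m_kn_l$ by (3.5), and we apply (4.3). Thus for every interval $P$,
$$\|w_P\|_l\le2+\Big(1+\frac1{m_k}\Big)\frac{|P|}{m_l}.\tag{4.4}$$

Hence Lemma 4.1 applies with $j=k$ and $\beta=(1+1/m_k)/m_k$. By part b) of that lemma and (3.2), any $n\le n_{k-1}$ successive intervals satisfy
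$$\sum_{r=1}^n\|I_ru\|\le1+\frac1{m_k}+12\,m_kn_k^{\alpha_k-1}\le1+\frac2{m_k}.$$
Taking $n=1$ gives the first assertion. By (3.4) we also get $\|u\|_l\le2/m_l$ for $l<k$.

If $l>k$ then $m_l\ge n_k$, so (4.4) and (3.2) give $\|u\|_l\le4m_k/n_k\le1/m_k$. ∎

*Proof of Main Lemma 3.3.* We may assume that $c\ge0$ and $\|c\|_{E_j}=1$, so that all $c_t\le1$. Put $d=d_j$, $\gamma=1+2/m_{j+1}$, and
$$u_i=\frac{m_{k_i}}{n_{k_i}}\sum_rw_{ir},\qquad z_i=\tfrac12\,c_{t(i)}\,u_i .$$
All the $k_i$ exceed $j$, and $m_{j+1}=n_j^2$. So Lemma 4.2 gives
$$\|z_i\|\le\tfrac\gamma2\,c_{t(i)}\le1,\qquad\|z_i\|_l\le n_j^{-2}\quad\text{if }l>j\text{ and }l\ne k_i.\tag{4.5}$$

We verify (4.1). Let $P$ be an interval. If $l>j$, then $l=k_i$ for at most one $i$, and so $\|z_P\|_l\le2$ by (4.5).

For $l=j$ let $I_1<\dots<I_{n_j}$ be intervals. By (4.5),
$$\|I_iz_P\|_{k_i}\le\tfrac\gamma2\,c_{t(i)}\,\mathbf 1_P(i)+\frac1{n_j}.$$
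Since $P$ is an interval, each residue modulo $d$ occurs in $P$ at most $|P|/d+1$ times. Therefore
$$\Big\|\sum_i\|I_iz_P\|_{k_i}\,e_{t(i)}\Big\|_{E_j}\le\frac\gamma2\Big(\frac{|P|}d+1\Big)\|c\|_{E_j}+1\le\frac{\gamma|P|}{2d}+2 .$$

Thus (4.1) holds with $\beta=\gamma/(2dm_j)$. By Lemma 4.1 a),
$$\Big\|\sum_ic_{t(i)}u_i\Big\|\le\frac{\gamma\,n_j}{d\,m_j}+8n_j^{\alpha_j}.$$
Multiply by $m_j/L=m_jd/n_j$ and use (3.2). We obtain
$$\Big\|\frac{m_j}L\sum_ic_{t(i)}u_i\Big\|\le\gamma+\frac1{m_j}\le1+\frac2{m_j},$$
which is the required estimate. ∎
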